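\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{Counting quadratic number fields with unramified $SL_2(5)$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\gg X/\sqrt{\log X}$ real and $\gg X/\sqrt{\log X}$ imaginary quadratic fields of absolute discriminant at most $X$ have an everywhere unramified Galois extension with group $SL_2(5)$. This strengthens K\"onig's theorem that there are infinitely many such fields to a lower bound with the optimal power of $X$. The bound also holds for $SL_2(7)$ and $SL_2(9)$, over every base number field, and with arbitrary prescribed completions at finitely many places. The main tool is a criterion of R\'edei--Reichardt type for groups with a unique involution.
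\end{abstract}
\maketitle

\section{Introduction and main result}

In this paper, an extension of number fields is called \emph{unramified} if no place, finite or infinite, ramifies in it. Our starting point is a well-known open problem.

\begin{conjecture}\label{conj}
Every finite group is the Galois group of an unramified extension of infinitely many quadratic number fields.
\end{conjecture}

The nonabelian Cohen--Lenstra heuristics (see \cite{Wood}) suggest that such fields should even be plentiful. Suppose that a group has a tame realization over $\qq$ with all ramification indices at most $2$. Then Abhyankar's lemma makes this realization unramified over many quadratic fields; see K\"onig, Rabayev and Sonn \cite{KRS}. But such a group is generated by involutions, whereas $SL_2(q)$, for odd $q$, contains only one involution.

K\"onig proved Conjecture \ref{conj} for $SL_2(7)$, using imaginary fields \cite{K7}, and then for $SL_2(5)$, with fields of either signature \cite{K5}. In \cite{KAn} he added $SL_2(9)$ and infinitely many of the groups $2.A_n$. In these works the quadratic fields come from values of discriminants of parametric polynomials. For instance, the explicit family of \cite[Corollary 3.3]{K5} is given by a polynomial of degree $12$ in one variable. It is also left open in \cite{K5} whether a given finite set of primes can be kept unramified in the quadratic field. We prove the following.

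\begin{theorem}\label{thm:main}
Let $q\in\{5,7,9\}$. As $X\to\infty$, there are $\gg X/\sqrt{\log X}$ imaginary and $\gg X/\sqrt{\log X}$ real quadratic fields of absolute discriminant at most $X$ which have an unramified Galois extension with group $SL_2(q)$. This remains true if the completions of the quadratic field at finitely many primes are prescribed arbitrarily.
\end{theorem}

There are only $O(X)$ quadratic fields in this range, so the power of $X$ is best possible. Theorem \ref{thm:strong} gives the same bound over any number field. It also shows that the average number of unramified $SL_2(q)$-extensions per quadratic field is bounded away from zero. Corollary \ref{cor:explicit} exhibits an explicit family, which includes $\qq(\sqrt{-2083p})$ for every prime $p\equiv 1 \bmod 4$ that is a square modulo $2083$.

In \cite{K5}, each quadratic field requires a new $S_5$-extension of $\qq$, and the resulting $SL_2(5)$-extension is normal over $\qq$. We instead fix a single $A_5$-extension $M/\qq$, give up normality over $\qq$, and ask for which quadratic fields $K$ the extension $MK/K$ embeds into an unramified $SL_2(5)$-extension. The answer (Proposition \ref{prop:criterion}) involves only quadratic residue conditions. It is modeled on the criteria of R\'edei and Reichardt \cite{RR} for the cyclic group of order $4$ and of Lemmermeyer \cite{Lem} for the quaternion group; see also \cite{Alb}. We construct suitable fields $M$ directly for $q=5,9$, and from a theorem of Mestre \cite{Mes} for $q=7$.

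One would like to replace $X/\sqrt{\log X}$ by $X$, and we do not achieve this. The appendix shows that $X/\sqrt{\log X}$ is an upper bound for all constructions starting from $S_5$-extensions of $\qq$. It is also an upper bound for constructions starting from $A_5$-extensions of $\qq$, unless they use nearly as many of these as Malle's conjecture predicts to exist.

\section{Prerequisites}

For a number field $k$ with absolute Galois group $G_k$ and a place $v$ of $k$, let $I_v\le G_v\le G_k$ be an inertia group and a decomposition group at $v$. For archimedean $v$ we set $I_v=G_v$. For $a\in k^\times$, let $\chi_a:G_k\to\ff_2$ be the character belonging to $k(\sqrt a)$. All homomorphisms are continuous.

\subsection{Ramification in specializations}

Let $N/\qq(t)$ be a $\qq$-regular Galois extension with group $G$, and let $N_{t_0}/\qq$ denote its specialization at $t_0\in\qq$. Let $F_1,\dots,F_r$ be the primitive irreducible integral binary forms defining the Galois orbits of branch points. Let $\tau_i\in G$ generate an inertia group over a zero of $F_i$. We use Beckmann's theorem \cite[Prop.\ 4.2]{Beck} in the following form.

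\begin{theorem}\label{thm:beck}
There is a finite set $S_0$ of primes with the following property. Let $p\notin S_0$, and let $u,w$ be coprime integers such that $u/w\in\qq$ is not a branch point. Then $p$ divides at most one of the $F_i(u,w)$. If it divides none, then it is unramified in $N_{u/w}$. If it divides $F_i(u,w)$ with multiplicity $e>0$, then its inertia group in $N_{u/w}/\qq$ is conjugate in $G$ to $\langle\tau_i^e\rangle$.
\end{theorem}

\subsection{Embedding problems with kernel of order two}

Let $1\to\{\pm1\}\to\Gamma\to\overline\Gamma\to1$ be an extension of finite groups. Let $\overline\psi:G_k\to\overline\Gamma$ be a homomorphism, not necessarily surjective. The obstruction to lifting $\overline\psi$ to $\Gamma$ lies in $H^2(G_k,\{\pm1\})=\mathrm{Br}(k)[2]$. By the Brauer--Hasse--Noether theorem, a lift exists as soon as every $\overline\psi|_{G_v}$ has one. Two lifts, local or global, differ by a character with values in $\{\pm1\}$.

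For a finite set $S$ of places, consider the finite group
$$V_S=\{a\in k^\times/k^{\times2}\ :\ v(a)\text{ is even for all finite }v\notin S\}.$$
We say that a finite set $T$ of places \emph{detects} $V_S$ if $V_S\to\prod_{v\in T}k_v^\times/k_v^{\times2}$ is injective. The next result is a standard variant of \cite[Prop.\ 2.1.7]{Serre}.

\begin{proposition}\label{prop:twist}
Let $S,T$ be disjoint finite sets of places such that $T$ detects $V_S$. For each place $v$, let $\psi_v:G_v\to\Gamma$ be a lift of $\overline\psi|_{G_v}$, unramified for almost all $v$. Then $\overline\psi$ has a lift which agrees with $\psi_v$ on $G_v$ for all $v\in S$, and on $I_v$ for all $v\notin S\cup T$.
\end{proposition}

\begin{proof}
Choose a global lift $\psi_0$ and write $\psi_v=\eta_v\cdot\psi_0|_{G_v}$. By local class field theory, we view $\eta_v$ as a character of $k_v^\times$. In the id\`ele group $J_k$, let
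$$U=\prod_{v\in S}k_v^\times\times\prod_{v\in T}\{1\}\times\prod_{v\notin S\cup T}O_v^\times,$$
where $O_v^\times=k_v^\times$ for archimedean $v$. Then $\prod_v\eta_v$ is a continuous character of the compact group $U/U^2$.

The map $U/U^2\to J_k/k^\times J_k^2$ is injective. Indeed, let $u=az^2$ with $u\in U$, $a\in k^\times$ and $z\in J_k$. Then $a$ lies in $V_S$ and is a square at all places of $T$. Hence $a$ is a square, and $u\in U^2$.

By class field theory, $J_k/k^\times J_k^2$ is the maximal quotient of $G_k$ of exponent $2$. Our character of its closed subgroup $U/U^2$ therefore extends to a character $\eta:G_k\to\{\pm1\}$, and $\eta\psi_0$ is the desired lift.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Preliminary considerations: a lifting criterion}

Let $1\to\{\pm1\}\to\tG\to G\to1$ be an extension of finite groups. Let $\Gamma$ be the central product of $\tG$ with the dihedral group of order $8$. Thus $\Gamma$ is generated by $\tG$ and two elements $\alpha,\beta$ which centralize $\tG$ and satisfy $\alpha^2=\beta^2=1$ and $\alpha\beta=-\beta\alpha$. Its elements are uniquely of the form $g\alpha^i\beta^j$ with $g\in\tG$ and $i,j\in\ff_2$. This identifies $\Gamma/\{\pm1\}$ with $G\times\ff_2\times\ff_2$, and we have
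\begin{equation}\label{eq:rules}
(g\alpha^i\beta^j)^2=(-1)^{ij}g^2,\qquad
[g\alpha^i\beta^j,\,g'\alpha^{i'}\beta^{j'}]=(-1)^{ij'+i'j}[g,g'].
\end{equation}
This group allows us to move a lifting problem from a quadratic extension down to the base field.

\begin{lemma}\label{lem:descent}
Let $\varphi:G_k\to G$ be a homomorphism and $K=k(\sqrt D)$ a quadratic extension. Suppose that $\varphi|_{G_K}$ has an unramified lift $\rho:G_K\to\tG$. Then, for some $d\in k^\times$, the homomorphism $(\varphi,\chi_d,\chi_D)$ has a lift $\psi:G_k\to\Gamma$ whose restriction to $G_K$ is unramified.
\end{lemma}

\begin{proof}
Fix $\theta\in G_k\setminus G_K$ and a lift $h\in\tG$ of $\varphi(\theta)$. The maps $\sigma\mapsto\rho(\theta\sigma\theta^{-1})$ and $\sigma\mapsto h\rho(\sigma)h^{-1}$ on $G_K$ are unramified and agree modulo $\pm1$. So there is an unramified character $\xi:G_K\to\ff_2$ with
\begin{equation}\label{eq:xi}
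\rho(\theta\sigma\theta^{-1})=(-1)^{\xi(\sigma)}h\rho(\sigma)h^{-1}.
\end{equation}
Write $\rho(\theta^2)=(-1)^eh^2$. Taking $\sigma=\theta^2$ in \eqref{eq:xi} gives $\xi(\theta^2)=0$, and applying \eqref{eq:xi} twice gives $\xi(\theta\sigma\theta^{-1})=\xi(\sigma)$.

Put $\psi(\sigma)=\rho(\sigma)\alpha^{\xi(\sigma)}$ for $\sigma\in G_K$, and $\gamma=h\alpha^e\beta$. By \eqref{eq:rules} and \eqref{eq:xi}, we have $\gamma^2=\psi(\theta^2)$ and $\gamma\psi(\sigma)\gamma^{-1}=\psi(\theta\sigma\theta^{-1})$. Hence $\psi(\theta):=\gamma$ extends $\psi$ to $G_k$. Modulo $\pm1$, its first component is $\varphi$ and its third is $\chi_D$. The second component defines $d$.
\end{proof}

For the rest of this section, assume that $-1$ is the only involution of $\tG$. Then every lift of an involution $\tau\in G$ has square $-1$. Moreover, if $\sigma\in G$ commutes with $\tau$, then
\begin{equation}\label{eq:cyclic}
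\text{lifts of $\sigma$ and $\tau$ commute}\iff\langle\sigma,\tau\rangle\text{ is cyclic}.
\end{equation}
Indeed, a cyclic group has abelian preimage. If $\langle\sigma,\tau\rangle$ is not cyclic, it contains a Klein four-group, whose preimage must be the quaternion group.

\begin{proposition}\label{prop:criterion}
Let $M/k$ be a $G$-extension given by $\varphi:G_k\to G$, and let $R$ be the set of places of $k$ ramified in $M$. Let $K=k(\sqrt D)$ be a quadratic extension such that $MK/K$ is unramified. Consider the following conditions on an element $d\in k^\times$.
\begin{itemize}
\item[1)] The set of places ramified in $k(\sqrt d)/k$ is $R$.
\item[2)] If $v\notin R$ ramifies in $K$, then $d\in k_v^{\times2}$.
\item[3)] If $v\in R$, then $dD\in k_v^{\times2}$ if and only if $\varphi(G_v)$ is cyclic.
\end{itemize}
Then the following hold.
\begin{itemize}
\item[a)] If $\varphi|_{G_K}$ has an unramified lift to $\tG$, then some $d$ fulfills 1)--3).
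\item[b)] Suppose that $d$ fulfills 1)--3) and that $R$ contains no place above $2$. Let $S$ be a finite set of places which split completely in $M(\sqrt d)$. Let $T$ be the set of places outside $S$, and not above $2$, which ramify in $K$. If $T$ detects $V_S$, then $\varphi|_{G_K}$ has an unramified lift to $\tG$ which is trivial on all decomposition groups above $S$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Take $d$ and $\psi$ from Lemma \ref{lem:descent}. If $v$ is unramified in $K$, then $\psi(I_v)=1$, so $v$ is unramified in $M(\sqrt d)$.

Let $v$ be ramified in $K$. Then $\psi(I_v)$ has order $2$, with a generator $\iota=g\alpha^i\beta$. From $\iota^2=1$ we get $g^2=(-1)^i$. Thus $i=0$ if and only if $g=\pm1$, that is, if and only if $v\notin R$. This proves 1).

The element $\iota$ is central in $\psi(G_v)$. For $\sigma\in G_v$ and a lift $h$ of $\varphi(\sigma)$, formula \eqref{eq:rules} therefore gives
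\begin{equation}\label{eq:comm}
[h,g]=(-1)^{\chi_d(\sigma)+i\chi_D(\sigma)}.
\end{equation}
For $i=0$ this is 2). For $i=1$, the group $\varphi(G_v)$ is generated by the image of $g$ and at most one further element, so \eqref{eq:comm} and \eqref{eq:cyclic} give 3).

b) For every $v$ we construct a lift $\psi_v:G_v\to\Gamma$ of $(\varphi,\chi_d,\chi_D)|_{G_v}$ which is trivial on $I_v\cap G_K$. Note that if $v\nmid 2$ ramifies in $K$, then $I_v\cap G_K$ is the only open subgroup of index $2$ in $I_v$.
\begin{itemize}
\item For $v\in S$, take $\psi_v=\beta^{\chi_D}$. This is even trivial on $G_v\cap G_K$.
\item If $v\notin S\cup R$ is unramified in $K$, then all three components are unramified at $v$, and we take any unramified lift.
\item If $v\notin S\cup R$ ramifies in $K$, then $\chi_d|_{G_v}=0$ by 2). Take $\psi_v=\widetilde\varphi_v\beta^{\chi_D}$, where $\widetilde\varphi_v$ is an unramified lift of $\varphi|_{G_v}$ to $\tG$.
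\item If $v\in R$, then $v$ ramifies in $K$, and the restrictions of $\varphi,\chi_d,\chi_D$ to $I_v$ all have kernel $I_v\cap G_K$. For finite $v$, the group $G_v/(I_v\cap G_K)\cong C_2\times\widehat\zz$ is generated by an inertia element $\tau$ and a Frobenius element $\sigma\in G_K$. Choose lifts $g,h$ of $\varphi(\tau),\varphi(\sigma)$ and put
$$\psi_v(\tau)=g\alpha\beta,\qquad\psi_v(\sigma)=h\alpha^{\chi_d(\sigma)}.$$
The first element has square $-g^2=1$. The commutator of the two is $[g,h](-1)^{\chi_{dD}(\sigma)}$. As $\chi_{dD}$ is unramified at $v$, this is trivial by 3) and \eqref{eq:cyclic}. So $\psi_v$ is well defined. For real $v$, simply omit $\sigma$.
\end{itemize}
Let $\psi$ be the global lift given by Proposition \ref{prop:twist}. It is trivial on $I_v\cap G_K$ for $v\notin T$. For $v\in T$, it differs from $\psi_v$ by a quadratic character of $G_v$, and every such character is trivial on $I_v\cap G_K$. Since $\ker\psi$ is normal in $G_k$, we conclude that $\psi|_{G_K}$ is unramified at all places of $K$, and trivial on all decomposition groups above $S$. Finally, $\psi(G_K)\subseteq\tG\times\langle\alpha\rangle$, and projection to $\tG$ yields the required lift.
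\end{proof}

\begin{remark}\label{rem:Q}
For $k=\qq$ and $S=\emptyset$, we have $V_S=\{\pm1\}$. This group is detected whenever $K$ is imaginary or ramified at a prime $p\equiv3\bmod4$. For such $K$, and $M$ unramified at $2$, the criterion is thus necessary and sufficient. For $\tG=C_4$ and $\tG=Q_8$, conditions 1)--3) are of the kind found in \cite{RR} and \cite{Lem}.
\end{remark}

\subsection{Realizations with ramification indices at most two}

Condition 1) includes the infinite places, so it is a real restriction on $M$, even over $\qq$. We will meet it by specializing a function field extension near a completely split place.

\begin{proposition}\label{prop:geom}
Let $G=PSL_2(q)$ with $q\in\{5,7,9\}$. There is a $G$-extension of a rational function field in one variable over $\qq$ in which all ramification indices are at most $2$, and in which some place of degree one splits completely. In particular, this extension is $\qq$-regular.
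\end{proposition}

\begin{proof}
\emph{The case $G=PSL_2(5)\cong A_5$.} Let $f=x(x^2-110x+2629)^2$. Then
\begin{align*}
f-2520^2&=(x-1)(x-25)(x-49)(x-64)(x-81),\\
f'&=(x^2-110x+2629)(5x^2-330x+2629).
\end{align*}
The values of $f$ at the roots of $5x^2-330x+2629$ are $c_1\approx2.7\cdot10^7$ and $c_2\approx8.8\cdot10^6$; in particular they are distinct and nonzero. Let $E$ be the splitting field of $f(x)-t$ over $\qq(t)$. Its nontrivial inertia groups are generated by a $5$-cycle at $\infty$, a double transposition at $0$, and transpositions at $c_1$ and $c_2$. So its group is $S_5$, also over $\overline\qq(t)$.

The discriminant of $f-t$ is $5^5t^2(t-c_1)(t-c_2)$. Hence the fixed field of $A_5$ is the function field of the affine conic
$$C:\ z^2=5(t-c_1)(t-c_2).$$
The extension $E/\qq(C)$ has ramification index $5$ at the two geometric points at infinity, and at most $2$ elsewhere. The place $t=2520^2$ splits completely in $E$. So there is a point $P\in C(\qq)$ above it which splits completely in $E$, and $\qq(C)$ is a rational function field.

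With $P$ as neutral element, $C$ is a one-dimensional torus over $\qq$. Pull back $E/\qq(C)$ along the fifth power map $C\to C$. Geometrically this map is a cyclic cover, so the Galois group remains $A_5$. It is totally ramified at both points at infinity, so by Abhyankar's lemma the ramification of index $5$ disappears. It maps $P$ to $P$, so $P$ still splits completely.

\smallskip
\emph{The case $G=PSL_2(7)\cong PSL_3(2)$.} Mestre \cite[Th\'eor\`eme $2'$ and the subsequent remark]{Mes} proves the following. Let $P\in\qq[x]$ be monic of degree $7$, with Galois group contained in $PSL_3(2)$ and with coefficients outside a certain proper Zariski closed set. Then there is $Q\in\qq[x]$ of degree at most $6$ such that the splitting field of $P-tQ$ is a regular $PSL_3(2)$-extension of $\qq(t)$, all of whose nontrivial inertia groups are generated by double transpositions. Polynomials with seven distinct rational roots are Zariski dense, so we may take $P$ to be one of them. Then $t=0$ splits completely.

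\smallskip
\emph{The case $G=PSL_2(9)\cong A_6$.} We use a family of sextics of Zolotarev type. Put
$$\mu_1=t(t+2),\quad\mu_2=2(t+2),\quad\delta_1=\tfrac53t(8-t)(t-2)^2,\quad\delta_2=\tfrac{20}3(2t-1)(t-2)^2.$$
Let $B_i=(x-\mu_i)^2-\delta_i$, and let $f_t\in\qq[t][x]$ be the monic sextic with $f_t(0)=0$ and $f_t'=6xB_1B_2$. Let $\{i,j\}=\{1,2\}$. The integral of $xB_1B_2$ between the two roots of $B_i$ is $\pm\frac4{15}\delta_i^{3/2}$ times
$$5\mu_i\bigl((\mu_1-\mu_2)^2-\delta_j\bigr)+(3\mu_i-2\mu_j)\delta_i.$$
This expression vanishes. Indeed, after removing common factors, its vanishing is the identity
$$3(a+b)^2-5b(4a-b)+(3a-2b)(4b-a)=0,\qquad\{a,b\}=\{t,2\}.$$
So $f_t$ takes the same value $c_i\in\qq(t)$ at both roots of $B_i$, and $f_t(x)-u$ has discriminant $6^6u(u-c_1)^2(u-c_2)^2$.

Since $f_2'=6x(x-8)^4$, the group of $f_2(x)-u$ over $\qq(u)$ contains a transposition and a $5$-cycle. Being transitive, it is $S_6$. Therefore $f_t(x)-u$ has group $S_6$ over $\qq(t,u)$, and $f_t(x)-w^2$ has group $A_6$ over $\qq(t,w)$. Write
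$$w=120\cdot(10/7)^3+\lambda(t-3)^6,$$
so that $\qq(t,w)=\qq(t,\lambda)$. By Hilbert's irreducibility theorem, $F=f_t(x)-w^2$ has group $A_6$ over $\qq(t)$ for infinitely many $\lambda\in\qq$.

We have $f_3=(x(x-10)(x-20))^2$. So at $t=3$ the polynomial $F$ has the six distinct rational roots $10\pm\frac{30}7$, $10\pm\frac{50}7$, $10\pm\frac{80}7$, and this place splits completely.

It remains to bound the ramification. If $t_0\in\overline\qq$ and $f'_{t_0}$ is separable, then $F$ has no triple root at $t=t_0$. The inertia group at $t_0$ is then cyclic with orbits of length at most $2$, and so has order at most $2$. Since $f_3'$ is separable, this covers all but finitely many $t_0$, none of the exceptions being $3$. At these exceptions, $F$ is separable once we discard finitely many $\lambda$. Finally, $t^{-12}F(t^2x)$ is monic with coefficients in $\qq[1/t]$. At $t=\infty$ it reduces to $f_\infty(x)-\lambda^2$, with $f_\infty$ independent of $\lambda$. This too is separable for all but finitely many $\lambda$.
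\end{proof}

\begin{lemma}\label{lem:seed}
Let $G$ be as in Proposition \ref{prop:geom}, and let $S$ be a finite set of places of $\qq$. There exist a $G$-extension $M_0/\qq$ with all ramification indices at most $2$, and $d\in\qq^\times$, such that $M_0$ and $\qq(\sqrt d)$ ramify at the same places and all places in $S$ split completely in $M_0(\sqrt d)$.
\end{lemma}

\begin{proof}
Let $N/\qq(t)$ be given by Proposition \ref{prop:geom}, with the coordinate chosen so that $t=0$ splits completely. In the notation of Theorem \ref{thm:beck}, put $F=F_1\cdots F_r$. Then $F(0,1)\ne0$. Enlarge $S$ to contain $S_0$, $2$, $\infty$ and the prime divisors of $F(0,1)$. Let $n$ be a high power of the product of the finite primes in $S$, let $j$ be a large positive integer, and set
$$t_0=\frac n{1+nj},\qquad M_0=N_{t_0},\qquad d=\frac{F(n,1+nj)}{F(0,1)}.$$
By Hilbert's irreducibility theorem, we can choose $j$ so that $M_0/\qq$ has group $G$. At every place of $S$, the value $t_0$ is close to $0$, so these places split completely in $M_0$ by Krasner's lemma and its real analogue. They also split in $\qq(\sqrt d)$, because $d$ is positive and $p$-adically close to $1$ for all finite $p\in S$.

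By Theorem \ref{thm:beck}, a prime $p\notin S$ ramifies in $M_0$ exactly when $v_p(d)$ is odd, and then with index $2$. These are also the primes ramified in $\qq(\sqrt d)$.
\end{proof}

\subsection{A strong version of Theorem \ref{thm:main} and its proof}

Theorem \ref{thm:main} follows from the case $k=\qq$, $\infty\in S$ of the next result.

\begin{theorem}\label{thm:strong}
Let $q\in\{5,7,9\}$. Let $k$ be a number field, $S$ a finite set of places of $k$, and $D_v\in k_v^\times$ for $v\in S$. Let $\mathcal F(X)$ be the set of quadratic extensions $K=k(\sqrt D)$ whose relative discriminant has norm at most $X$ and which satisfy $D\in D_vk_v^{\times2}$ for all $v\in S$. Let $n(K)$ be the number of unramified $SL_2(q)$-extensions of $K$ in which all places above $S$ split completely. Then, as $X\to\infty$,
$$\#\{K\in\mathcal F(X):n(K)>0\}\gg\frac X{\sqrt{\log X}}\qquad\text{and}\qquad\sum_{K\in\mathcal F(X)}n(K)\gg X,$$
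with implied constants depending on $k$ and $S$.
\end{theorem}

For imaginary quadratic fields and $q=5$, one well-known quintic field makes the construction completely explicit.

\begin{corollary}\label{cor:explicit}
Let $m\equiv1\bmod4$ be a positive squarefree integer all of whose prime divisors are nonzero squares modulo the prime $2083$. Then $\qq(\sqrt{-2083m})$ has an unramified $SL_2(5)$-extension.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $\tG=SL_2(q)$ and $G=PSL_2(q)$. We may enlarge $S$, choosing $D_v$ arbitrarily at the new places. So assume that $S$ consists of all places above a finite set $S_\qq$ which contains $2$, $\infty$ and the primes ramified in $k$.

\smallskip
\emph{Step 1: The $G$-extension and auxiliary primes.}
Apply Lemma \ref{lem:seed} to $S_\qq$, obtaining $M_0$ and $d$, and put $M=M_0k$. No prime ramifies in both $M_0$ and $k$. Hence $M/k$ is a $G$-extension, say given by $\varphi:G_k\to G$. Moreover, $M/k$ and $k(\sqrt d)/k$ ramify at the same set $R$ of places, with index $2$. The set $R$ is nonempty and disjoint from $S$.

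For $1\ne a\in V_S$, the field $k(\sqrt a)$ is unramified at $R$, so it differs from $k(\sqrt d)$. By Chebotarev's theorem, some prime outside $S\cup R$ is inert in $k(\sqrt a)$ and split in $k(\sqrt d)$. Choosing one such prime for each $a$ gives a set $T_0$ which detects $V_S$.

\smallskip
\emph{Step 2: One quadratic extension.}
Let $c\in\mathrm{Br}(k)[2]$ be the obstruction to lifting $\varphi$ to $\tG$, and write its local invariants as $c_v\in\{\pm1\}$. Then $c_v=1$ for $v\notin R$. For $v\in R$, the extension $k_v(\sqrt d)/k_v$ has degree $2$. So $k(\sqrt d)$ splits $c$, and $c$ is the class of a quaternion algebra $(d,D_0)$ with $D_0\in k^\times$.

We are free to multiply $D_0$ by norms from $k(\sqrt d)$. The local norm map is surjective at the places of $S\cup T_0$, and its image contains a uniformizer at the places of $R$. By weak approximation in $k(\sqrt d)$, we may thus assume that
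$$D_0\in D_vk_v^{\times2}\ \text{ for }v\in S,\qquad v(D_0)\text{ is odd for }v\in R\cup T_0.$$
Put $K_0=k(\sqrt{D_0})$. By Abhyankar's lemma, $MK_0/K_0$ is unramified. We check the conditions of Proposition \ref{prop:criterion}. Condition 1) holds by Step 1.

For 2), let $v\notin R$ ramify in $K_0$. If $v\in S$, then $d\in k_v^{\times2}$ by construction. Otherwise $v(D_0)$ is odd, $k_v(\sqrt d)/k_v$ is unramified, and the Hilbert symbol $(d,D_0)_v=c_v$ is trivial. This forces $d\in k_v^{\times2}$.

For 3), let $v\in R$. Put $\epsilon_v=1$ if $\varphi(G_v)$ is cyclic, and $\epsilon_v=-1$ otherwise. Every lift of $\varphi|_{G_v}$ is tame, and the tame quotient of $G_v$ has generators $\sigma,\tau$ with defining relation $\sigma\tau\sigma^{-1}=\tau^{\Nm v}$. For any lifts $h,g$ of $\varphi(\sigma),\varphi(\tau)$, we have $hgh^{-1}=\epsilon_vg$ by \eqref{eq:cyclic}, and $g^{\Nm v}=(-1)^{(\Nm v-1)/2}g$. Therefore
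$$c_v=\epsilon_v\,(-1)^{(\Nm v-1)/2}=\epsilon_v\,(d,-1)_v=\epsilon_v\,(d,d)_v.$$
Since $c_v=(d,D_0)_v$, we get $\epsilon_v=(d,dD_0)_v$. As $v(d)$ is odd and $v(dD_0)$ is even, this symbol is trivial exactly when $dD_0\in k_v^{\times2}$. This is 3).

\smallskip
\emph{Step 3: Varying the quadratic extension.}
Let $\Sigma$ consist of $S$ and the places ramified in $K_0$. Choose a modulus $\mathfrak f$ supported on $\Sigma$ such that every $m\equiv1\bmod^\times\mathfrak f$ is a square at all places of $\Sigma$. Let $H$ be the ray class group modulo $\mathfrak f$, divided by its subgroup of squares. Let $\mathcal A$ be the set of squarefree ideals whose prime factors lie outside $\Sigma$ and split in $k(\sqrt d)$. Let $\mathcal A_0\subseteq\mathcal A$ consist of the ideals with trivial class in $H$.

For $\fa\in\mathcal A_0$, write $\fa=(m_\fa)\mathfrak b^2$ with $m_\fa\equiv1\bmod^\times\mathfrak f$, and put
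$$K_\fa=k(\sqrt{D_0m_\fa}).$$
At the places of $\Sigma$, this field has the same completions as $K_0$. Its relative discriminant is that of $K_0$ multiplied by $\fa$, so the fields $K_\fa$ are pairwise distinct. The newly ramified primes split in $k(\sqrt d)$. Thus $MK_\fa/K_\fa$ is unramified, conditions 1)--3) hold for $K_\fa$, and the primes of $T_0$ ramify in $K_\fa$.

Proposition \ref{prop:criterion}b) now gives an unramified lift $\rho:G_{K_\fa}\to\tG$ of $\varphi|_{G_{K_\fa}}$, trivial on the decomposition groups above $S$. Any such lift is surjective. Indeed, $\varphi(G_{K_\fa})=G$ since $G$ is perfect, and a subgroup of $\tG$ mapping onto $G$ has even order and so contains $-1$. Hence $n(K_\fa)>0$.

Let $\omega(\fa)$ be the number of prime factors of $\fa$. At least $2^{\omega(\fa)}/|H|$ divisors $\fa'$ of $\fa$ lie in $\mathcal A_0$. The restrictions of the characters $\chi_{m_{\fa'}}$ to $G_{K_\fa}$ are unramified, and trivial on the decomposition groups above $S$. They are pairwise distinct, because $K_\fa$ ramifies at $R$ while the distinct characters $\chi_{m_{\fa'}}$ do not. Twisting $\rho$ by them gives
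\begin{equation}\label{eq:nK}
n(K_\fa)\ge\frac{2^{\omega(\fa)}}{|H|\cdot|\mathrm{Aut}(\tG)|}.
\end{equation}

\smallskip
\emph{Step 4: Counting.}
Let $z\in\{1,2\}$. Comparing Euler products, we find
$$\sum_{\fa\in\mathcal A}z^{\omega(\fa)}\Nm\fa^{-s}=\zeta_{k(\sqrt d)}(s)^{z/2}\,\Phi_z(s),$$
where $\Phi_z$ is holomorphic for $\mathrm{Re}(s)>1/2$ and $\Phi_z(1)>0$. Delange's Tauberian theorem \cite{Del} yields
$$\sum_{\fa\in\mathcal A,\ \Nm\fa\le X}z^{\omega(\fa)}\sim C_z\,X(\log X)^{z/2-1},\qquad C_z>0.$$
For each class $\kappa\in H$ meeting $\mathcal A$, fix $\fa_\kappa\in\mathcal A$ in that class. Send each $\fa\in\mathcal A$ of class $\kappa$ to $\fa\fa_\kappa/\gcd(\fa,\fa_\kappa)^2\in\mathcal A_0$. This map is at most $|H|$-to-one, changes norms by a bounded factor, and changes $\omega$ by a bounded amount. Consequently
$$\sum_{\fa\in\mathcal A_0,\ \Nm\fa\le X}z^{\omega(\fa)}\gg X(\log X)^{z/2-1}.$$
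By Step 3, the case $z=1$ gives the first assertion. The case $z=2$, together with \eqref{eq:nK}, gives the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
Let $M$ be the splitting field of
$$f=x^5-x^4+5x^3+11x^2+4x-1.$$
An $A_5$-field ramified only at $2083$ and $\infty$ is familiar from work on icosahedral Galois representations (see \cite{Frey}); we verify what we need directly. The discriminant of $f$ is $2083^2$. The polynomial is irreducible modulo $2$ and has exactly two roots modulo $11$. So its group is a subgroup of $A_5$ containing a $5$-cycle and a $3$-cycle, and hence equals $A_5$. Furthermore,
$$f\equiv(x-990)^2(x+128)^2(x-360)\bmod2083.$$
Thus the decomposition group at $2083$ lies in $\langle(1,2),(3,4)\rangle\cap A_5$, which has order $2$. Since no other finite prime can ramify, $2083$ does ramify. The squares of the roots of $f$ sum to $-9$, so $\infty$ ramifies as well.

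Hence $R=\{2083,\infty\}$, and both decomposition groups are cyclic of order $2$. Take $d=-2083$, $D=-2083m$ and $K=\qq(\sqrt D)$. Then $MK/K$ is unramified and 1) holds. Condition 2) holds because $\left(\frac{-2083}p\right)=\left(\frac p{2083}\right)=1$ for all $p\mid m$. Condition 3) holds because $m$ is a square in $\qq_{2083}$ and in $\rr$. By Proposition \ref{prop:criterion}b) and Remark \ref{rem:Q}, there is an unramified lift to $SL_2(5)$. It is surjective as in Step 3 above.
\end{proof}

\appendix
\section{Remarks on the factor $\sqrt{\log X}$}

We finish by examining what an improvement of Theorem \ref{thm:main} for $q=5$ would require. Let $L/K$ be an unramified $SL_2(5)$-extension of a quadratic field, and let $\Omega/K$ be its $A_5$-subextension. If $\Omega$ is normal over $\qq$, then $\mathrm{Gal}(\Omega/\qq)$ is $S_5$ or $A_5\times C_2$. The first case is the one used in \cite{K5}. In the second case, $\Omega=MK$ for an $A_5$-extension $M/\qq$.

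\begin{proposition}\label{prop:upper}
Let $\mathcal M$ be a set of $A_5$-extensions of $\qq$. Assume that $O(Y^{1/2}/(\log Y)^2)$ of its members have a quintic subfield of discriminant at most $Y$. Then only $O(X/\sqrt{\log X})$ quadratic fields $K$ of discriminant $D$ with $|D|\le X$ have an unramified $SL_2(5)$-extension for which
\begin{itemize}
\item[a)] $\Omega/\qq$ is Galois with group $S_5$, or
\item[b)] $\Omega=MK$ with $M\in\mathcal M$.
\end{itemize}
\end{proposition}

\begin{proof}
a) Let $\tG$ be the double cover of $S_5$ which contains $SL_2(5)$ and in which transpositions lift to involutions. Lifts of disjoint transpositions do not commute in $\tG$. Apply Lemma \ref{lem:descent}, which makes no assumption on involutions, to the map $\varphi:G_\qq\to S_5$ defining $\Omega$.

At a place $v$ ramified in $K$, the group $\psi(I_v)$ is generated by an involution $g\alpha^i\beta$. The image of $g$ in $S_5$ is odd and of order $2$, hence a transposition. So $g^2=1$, and $i=0$ by \eqref{eq:rules}. Thus $\chi_d$ is unramified everywhere, and therefore trivial. As in \eqref{eq:comm}, $g$ then commutes with all lifts of elements of $\varphi(G_v)$. In particular, no decomposition group at a ramified prime is conjugate to $\langle(1,2),(3,4)\rangle$. This means that no prime has splitting type $(1^2\,1\,2)$ in a quintic subfield $F\subset\Omega$. The field $F$ determines $K$. It has discriminant $D$, since all nontrivial inertia groups are generated by transpositions.

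We now use \cite[Theorem 6.1]{CK} (see also \cite[Section 2]{MTT}). It provides absolute constants $A,C,\delta>0$ such that, for squarefree $e$, the number of $S_5$-quintic fields of absolute discriminant at most $X$ in which all $p\mid e$ have type $(1^2\,1\,2)$ is
$$CX\prod_{p\mid e}b_p+O(e^AX^{1-\delta}),\qquad b_p=\frac1{2p\,(1+p^{-1}+2p^{-2}+2p^{-3}+p^{-4})}.$$
Apply Selberg's upper bound sieve with the primes up to $X^\varepsilon$, for a small fixed $\varepsilon>0$. It bounds the number of fields $F$ by
$$O\Bigl(X\prod_{p\le X^\varepsilon}(1-b_p)\Bigr)=O\bigl(X/\sqrt{\log X}\bigr).$$

b) Let $d$ be given by Proposition \ref{prop:criterion}a), normalized to be a fundamental discriminant. By 1), the field $M$ leaves only $O(1)$ possibilities for $d$. Its quintic subfields have discriminant $O(d^2)$, since its nontrivial inertia groups are generated by double transpositions. So $O(Y/(\log Y)^2)$ values of $d$ with $|d|\le Y$ occur.

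Fix $d$ and let $r\ge|d|/8$ be the odd part of $|d|$. By 1) and 2), we have $D=\pm2^erm$ with $e\le3$, where all prime factors $p$ of $m$ satisfy $\left(\frac dp\right)=1$. Put $Z=16X/|d|$, so that $Z\ge2$ and $m\le Z$. The standard upper bound for multiplicative functions with values in $[0,1]$ (see \cite[Chapter III.3]{Ten}) shows that the number of such $m$ is
$$\ll\frac Z{\log Z}\exp\Bigl(\sum_{p\le Z}\frac{1+(\frac dp)}{2p}\Bigr)
\ll\frac Z{\sqrt{\log Z}}\,L\Bigl(1+\frac1{\log Z},\Bigl(\frac d\cdot\Bigr)\Bigr)^{1/2}
\ll Z\sqrt{\frac{\log|d|}{\log Z}}.$$
Sum this over the ranges $2^j\le|d|<2^{j+1}$ with $1\le j\le J:=\log_2(8X)$. The total is
$$\ll X\sum_{1\le j\le J}j^{-3/2}(J+1-j)^{-1/2}\ll X/\sqrt{\log X}.\qedhere$$
\end{proof}

Malle's conjecture \cite{Malle} predicts $Y^{1/2+o(1)}$ quintic $A_5$-fields of discriminant at most $Y$. To our knowledge, no lower bound with this exponent is known. By Proposition \ref{prop:upper}, an improvement of the order of magnitude in Theorem \ref{thm:main} for $q=5$ must either imply such a bound along a sequence $Y\to\infty$, or use unramified $A_5$-extensions which are not normal over $\qq$. Whether a positive proportion of quadratic fields have an unramified $SL_2(5)$-extension remains open.

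\end{document}
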